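\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}_+}
\newcommand{\En}{\mathcal{E}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\artanh}{artanh}

\title{Phase Transitions for Heisenberg Models on General Trees Are Robust}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the classical Heisenberg model, with spins on the sphere $S^d$, on an arbitrary locally finite tree. Pemantle and Steif found the critical value for robust phase transition and conjectured that it is also the critical value for non-uniqueness of the Gibbs state. We prove this conjecture for every $d\ge1$, and we also decide what happens at the critical value. For any bounded interaction strengths, phase transition, robust phase transition and symmetry breaking under plus boundary conditions are all equivalent to the positivity of an $L^3$ capacity. In finite volume, this capacity gives the largest possible influence of the boundary on the root, up to constant factors. The main step is a sharp contraction inequality for the Euclidean Lipschitz constant of the logarithm of a density on the sphere.
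\end{abstract}

\section{The model and the main results}\label{sec:one}

Trees are among the few graphs on which phase transitions can be located exactly. Lyons \cite{Ly1,Ly2} expressed the critical values for the Ising model and for percolation in terms of the branching number, and Pemantle and Peres \cite{PP} settled the critical Ising model by means of a nonlinear capacity. These arguments rest on a concave recursion for one real number. When the spins lie on a sphere, the recursion acts on densities, and it starts from point masses, which are far from its fixed point.

Pemantle and Steif \cite{PS} introduced {\it robust} phase transitions, for which the recursion may be started near the fixed point, and computed the critical value for these in the Heisenberg and Potts models. A phase transition need not be robust. This was shown for Potts models with $q\ge3$ on trees in \cite{PS}, for Potts models with large $q$ on lattices by van Enter \cite{vE}, and for some generalized clock models on trees by K\"ulske and Schriever \cite{KS}. For the Heisenberg models, the two notions were conjectured in \cite{PS} to coincide. Our aim is to prove this, in a form that covers critical trees, unbounded degrees and varying interaction strengths.

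We begin with the definitions, which follow \cite{PS}. Fix $d\ge1$ and put $N=d+1$. Let $S^d$ be the unit sphere in $\R^N$, let $dx$ be its normalized surface measure, and fix a point $e\in S^d$. Let $\Gamma$ be an infinite, locally finite tree with root $o$. We write $|v|$ for the distance from $o$ to $v$, $v\le w$ if $v$ lies on the path from $o$ to $w$, and $v\to w$ if $w$ is a child of $v$. The subtree $\{w:w\ge v\}$ is denoted $\Gamma(v)$.

A {\bf cutset} is a finite set $C$ of pairwise incomparable vertices, other than $o$, that meets every infinite self-avoiding path from $o$. The component of $o$ in $\Gamma\setminus C$ is finite and is denoted $C^i$. We write $C_n\to\infty$ if each vertex eventually belongs to $C_n^i$. For $w\ne o$, the edge from $w$ to its parent carries an {\bf interaction strength} $J_w>0$.

\medskip\noindent{\bf ASSUMPTION:} There is a finite $J_*$ with $J_w\le J_*$ for all $w$. We do not assume that the $J_w$ are bounded away from zero, or that the degrees are bounded.
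\medskip

Given a boundary condition $\delta:C\to S^d$, let $\mu_C^\delta$ be the probability measure on configurations $\eta:C^i\to S^d$ with density proportional to
\[
\exp\Big(\sum_{v\in C^i}\ \sum_{v\to w}J_w\,\eta(v)\cdot\eta(w)\Big),\qquad\text{where }\eta=\delta\text{ on }C.
\]
For $v\in C^i$, let $f^\delta_{C,v}$ be the density of $\eta(v)$ under the measure defined in the same way on the tree $\Gamma(v)$. A superscript $+$ stands for $\delta\equiv e$. A {\bf Gibbs state} is a law for the spins on all of $\Gamma$ such that, for every cutset $C$, the conditional law on $C^i$ given the remaining spins is $\mu_C^{\eta|_C}$.

\begin{defn}
There is a {\bf phase transition (PT)} if the Gibbs state is not unique. There is {\bf symmetry breaking (SB)} if some spin is not uniformly distributed under some Gibbs state. There is {\bf symmetry breaking with plus boundary conditions (SB+)} if $\inf_n\|f^+_{C_n,v}-1\|_\infty>0$ for some vertex $v$ and some $C_n\to\infty$.
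\end{defn}

\begin{defn}
For $\alpha\in(0,1]$, let $f^{\alpha,+}_{C,o}$ be the density $f^+_{C,o}$ computed with $\alpha J_w$ in place of $J_w$ for each $w\in C$. There is a {\bf robust phase transition (RPT)} if $\inf_C\|f^{\alpha,+}_{C,o}-1\|_\infty>0$ for every $\alpha\in(0,1]$.
\end{defn}

The interaction strengths enter our criterion only through the function
\[
\rho(J)=\frac{\int_{-1}^1 t\,e^{Jt}(1-t^2)^{d/2-1}\,dt}{\int_{-1}^1 e^{Jt}(1-t^2)^{d/2-1}\,dt}.
\]
Put $\rho_w=\rho(J_w)$ and $\theta_v=\prod_{o<w\le v}\rho_w$, so that $\theta_o=1$.

\begin{defn}
A {\bf unit flow} on $\Gamma$ is a function $\nu\ge0$ on the vertices with $\nu(o)=1$ and $\nu(v)=\sum_{v\to w}\nu(w)$ for all $v$. A unit flow to a cutset $C$ is defined on $C^i\cup C$, and the last identity is required for $v\in C^i$. In either case, the {\bf energy} of $\nu$ is
\[
\En(\nu)=\sum_v\frac{\nu(v)^3}{\theta_v^2}.
\]
The {\bf capacity} of $C$ is $\kappa_C=(\min\En(\nu))^{-1/2}$, the minimum being over unit flows to $C$.
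\end{defn}

Here is our main result.

\begin{thm}\label{th:main}
For every $d\ge1$, the following are equivalent.

(i) There is a phase transition.

(ii) SB holds.

(iii) SB+ holds.

(iv) There is a robust phase transition.

(v) $\Gamma$ carries a unit flow of finite energy.

(vi) The Ising model on $\Gamma$ with interaction strengths $\artanh\rho_w$ has a phase transition.
\end{thm}

Recall that the {\bf branching number} $\br(\Gamma)$ is the infimum of the $\lambda>0$ for which $\inf_C\sum_{w\in C}\lambda^{-|w|}=0$. For bounded degrees and $J_w\equiv J$, Theorem 1.6 of \cite{PS} says that RPT holds if $\br(\Gamma)\rho(J)>1$ and fails if $\br(\Gamma)\rho(J)<1$. Uniqueness of the Gibbs state is proved there when $\br(\Gamma)=1$. Part (i) of the next corollary is Conjecture 1.9 of \cite{PS}.

\begin{cor}\label{cor:br}
Let $d\ge1$ and $J_w\equiv J$.

(i) If $\br(\Gamma)\rho(J)<1$, then the Gibbs state is unique.

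(ii) If $\br(\Gamma)\rho(J)>1$, then there is a robust phase transition.
\end{cor}

\noindent{\em Remarks:} $(i)$ The equivalence of SB and SB+ was known for $d=1$ \cite[Proposition 1.4]{PS}. Problem 4.1 of \cite{PS} asks for it in higher dimensions, and Theorem~\ref{th:main} supplies it for bounded interactions.

\noindent$(ii)$ Condition (v) is the positivity of the $L^3$ capacity of \cite{PP}, written in terms of energy. The equivalence of (v) and (vi) is due to Pemantle and Peres \cite[Theorem 2.2 and the end of Section 4]{PP}.

\noindent$(iii)$ For $d=1$, Corollary~\ref{cor:br}(i) can also be extracted from the Lieb--Rivasseau inequality \cite{Lieb,Riv} and \cite[Proposition 1.4]{PS}. Our proof uses no correlation inequality of that kind. The threshold for $d=1$ also appears in Miao's recent sampling algorithm for finite graphs \cite{Miao}.

\noindent$(iv)$ The bound $J_*$ cannot be dropped from Theorem~\ref{th:main}. A single ray with $\prod_w\rho_w>0$ has a phase transition, although its only unit flow has infinite energy. We do not know whether the conditions other than (v) remain equivalent for unbounded interactions.
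\medskip

Theorem~\ref{th:main} comes from an estimate in finite volume. Let $m_C=\int(x\cdot e)f^+_{C,o}(x)\,dx$ be the magnetization of the root under plus boundary conditions, and let $I_C$ be the same quantity for the Ising model in (vi).

\begin{thm}\label{th:finite}
There is a constant $K=K(d,J_*)$ such that, for every tree and every cutset $C$,
\[
\frac{\kappa_C}{K}\ \le\ \frac{I_C}{K}\ \le\ m_C\ \le\ \sup_\delta\|f^\delta_{C,o}-1\|_1\ \le\ K\kappa_C .
\]
\end{thm}

The capacity is explicit when $\Gamma$ is spherically symmetric, that is, when the number of children of $v$ depends only on $|v|$.

\begin{cor}\label{cor:sym}
Let $J_w\equiv J$, and let $\Gamma$ be spherically symmetric with $k$th generation $\Gamma_k$. Then $m_{\Gamma_n}$ is within a factor $K$ of
\[
\Big(\sum_{k=0}^n\big(|\Gamma_k|\,\rho(J)^k\big)^{-2}\Big)^{-1/2},
\]
and there is a phase transition if and only if $\sum_{k\ge0}(|\Gamma_k|\rho(J)^k)^{-2}<\infty$.
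\end{cor}

Thus both behaviors occur at the critical value: if $|\Gamma_k|\asymp k^a\rho(J)^{-k}$, there is a phase transition exactly when $a>1/2$. On the tree with $b\ge2$ children per vertex, the Gibbs state is unique if and only if $J\le J_c$, where $b\rho(J_c)=1$. On that tree $m_{\Gamma_n}\asymp n^{-1/2}$ at $J_c$, and the limit points of $m_{\Gamma_n}$ are of order $(J-J_c)^{1/2}$ as $J\downarrow J_c$.

We now describe the method. For $u:S^d\to\R$, set
\[
\Lip(u)=\sup_{x\ne x'}\frac{u(x)-u(x')}{|x-x'|},\qquad T_Ju(x)=\log\int e^{Jx\cdot y+u(y)}\,dy .
\]
It is important that $|x-x'|$ is the Euclidean distance and not the geodesic one. Logarithms of densities are added at the vertices of the tree and are transformed by $T_J$ along its edges. We shall prove that
\begin{equation}\label{eq:key}
\Lip(T_Ju)\le\rho(J)\Lip(u)
\end{equation}
for every Lipschitz $u$, however large. Small linear functions show that the constant is optimal. Inequality (\ref{eq:key}) suffices for the conjecture, and the critical case requires improving it by a term of order $\Lip(u)^3$.

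Section~\ref{sec:back} collects background on the recursion, on capacities and on Lipschitz functions. Section~\ref{sec:tech} proves two technical theorems, which bound one step of the recursion from above and from below. Theorem~\ref{th:finite} is proved in Section~\ref{sec:finite}, and Theorem~\ref{th:main} and the corollaries in Section~\ref{sec:main}.

\section{Background results}\label{sec:back}

\subsection{The recursion for marginals}

Let $Z(r)=\int e^{re\cdot y}\,dy$, so that $\rho=Z'/Z$. For $r>0$ we have $0<\rho(r)<1$, and $\rho'(r)>0$ because it is a variance. Also $\rho(r)\to1$ as $r\to\infty$, and $\rho(r)=r/N+O(r^3)$ as $r\to0$. In particular, $\rho(J)/J$ is bounded away from $0$ and $\infty$ on $(0,J_*]$.

The function $z\mapsto Z(|z|)=\int e^{z\cdot y}\,dy$ on $\R^N$ equals its own Laplacian. Hence $\rho'+\rho^2+(d/r)\rho=1$, and differentiating gives
\begin{equation}\label{eq:ode}
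\rho''+\Big(\frac dr+2\rho\Big)\rho'-\frac d{r^2}\,\rho=0 .
\end{equation}

For a probability density $f$, put
\[
\K_Jf(x)=\frac1{Z(J)}\int e^{Jx\cdot y}f(y)\,dy,\qquad m(f)=\int(x\cdot e)f(x)\,dx .
\]
We use the same notation when $f$ is a point mass. Since $\int x\,e^{Jx\cdot y}\,dx=Z(J)\rho(J)\,y$,
\begin{equation}\label{eq:mK}
m(\K_Jf)=\rho(J)\,m(f).
\end{equation}
Write $f_1\odot\cdots\odot f_k$ for the pointwise product normalized to have integral $1$, the empty product being $1$. Integrating out the subtrees of the children of $v\in C^i$ gives the recursion of \cite[Lemma 2.2]{PS}:
\begin{equation}\label{eq:rec}
f^\delta_{C,v}=\bigodot_{v\to w}\K_{J_w}f^\delta_{C,w},
\end{equation}
where $f^\delta_{C,w}$ means the point mass at $\delta(w)$ if $w\in C$.

Let $\PP$ be the smallest class of densities that contains $1$ and all the $e^{Jx\cdot e}/Z(J)$, and is closed under $\odot$ and all the $\K_J$. It contains $f^+_{C,v}$ for $v\in C^i$. We use the following facts from \cite[Section 2.3]{PS}. Each $f\in\PP$ is a continuous nondecreasing function of $x\cdot e$. It has an absolutely convergent expansion, with nonnegative coefficients, in the ultraspherical polynomials $1,\ x\cdot e,\ \dots$, which are orthogonal in $L^2(dx)$. Finally, a product of two of these polynomials is a nonnegative combination of them. The last two facts imply
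\begin{equation}\label{eq:pos}
\int(x\cdot e)(f_1-1)(f_2-1)\,dx\ge0\qquad\text{for }f_1,f_2\in\PP .
\end{equation}

\subsection{Capacities}

For $v\in C^i$, let $\kappa_{C,v}$ be the capacity of $C\cap\Gamma(v)$ in the tree $\Gamma(v)$ rooted at $v$, taken to be $0$ if this set is empty. Set $\kappa_{C,w}=1$ for $w\in C$, and define
\[
\psi(s)=\frac{s}{\sqrt{1+s^2}},\qquad s_{C,v}=\sum_{v\to w}\rho_w\kappa_{C,w}.
\]
The first part of the next lemma is a form of \cite[Lemma 3.1]{PP}.

\begin{lem}\label{lem:cap}
(1) For $v\in C^i$, we have $\kappa_{C,v}=\psi(s_{C,v})$.

(2) If $\Gamma$ carries a unit flow of finite energy, then $\inf_C\kappa_C>0$. Otherwise, $\kappa_{C_n,v}\to0$ for every $v$ and every $C_n\to\infty$.
\end{lem}

\begin{proof}
A unit flow from $v$ sends fractions $p_w$ to the children $w$, with $p_w=0$ if $\kappa_{C,w}=0$. If $s_{C,v}=0$, there is no such flow and both sides in (1) vanish. Otherwise, optimizing within each subtree gives
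\[
\kappa_{C,v}^{-2}=1+\min_{p}\sum_{w:\,\kappa_{C,w}>0}\frac{p_w^3}{(\rho_w\kappa_{C,w})^2}=1+s_{C,v}^{-2}.
\]
Here H\"older's inequality shows that the minimum is at $p_w=\rho_w\kappa_{C,w}/s_{C,v}$. This proves (1).

A unit flow on $\Gamma$ restricts to a unit flow to any cutset, which gives the first claim in (2). Suppose that $\kappa_{C_n,v}$ is bounded away from $0$ along a subsequence. Along a further subsequence, the optimal flows converge pointwise. The limit is a unit flow on $\Gamma(v)$ by local finiteness, and has finite energy by Fatou's lemma. Extending it by $1$ on the path from $o$ to $v$, and by $0$ elsewhere, gives a unit flow of finite energy on $\Gamma$.
\end{proof}

\subsection{Lipschitz functions on the sphere}

To a Lipschitz function $u$ we associate the smooth function
\begin{equation}\label{eq:U}
U(z)=\log\int e^{z\cdot y+u(y)}\,dy,\qquad z\in\R^N .
\end{equation}
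Then $T_ru(x)=U(rx)$. Since $\Delta e^U=e^U$, we have
\begin{equation}\label{eq:pde}
\Delta U+|\nabla U|^2=1 .
\end{equation}

\begin{lem}\label{lem:crude}
For all $r>0$, $\Lip(T_ru)\le\min\{r,\Lip(u)\}$.
\end{lem}

\begin{proof}
The gradient of $U$ is an average of unit vectors, which gives the first bound. Given $x$ and $x'$, let $Q$ be the rotation taking $x$ to $x'$ that acts in a plane containing both and fixes its orthogonal complement. Then $|Qy-y|\le|x-x'|$ on $S^d$, and $T_ru(x')=T_r(u\circ Q)(x)$. This gives the second bound.
\end{proof}

\begin{lem}\label{lem:var}
If $\Lip(u)\le h$ and $\int u\,dy=0$, then $\int u^2\,dy\le h^2/N$.
\end{lem}

\begin{proof}
Extend $u$ to the unit ball with Lipschitz constant at most $h$. Normalize Lebesgue measure so that the sphere has area $1$; the ball then has volume $1/N$. The Dirichlet integral of the extension is at most $h^2/N$, and that of the harmonic extension is no larger. If $u=\sum_{k\ge1}u_k$ is the decomposition into spherical harmonics, the latter integral is $\sum_kk\|u_k\|_2^2\ge\|u\|_2^2$.
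\end{proof}

The next lemma is the source of the cubic term. Its proof compares a function with its image under an inversion, as in the method of moving spheres (see \cite{LZ}).

\begin{lem}\label{lem:tanh}
If $\Lip(u)\le h$, then $|\nabla U(0)|\le\tanh(h/N)$.
\end{lem}

\begin{proof}
Assume $h>0$. Fix a unit vector $n$, and write $t=n\cdot y$ and $\tau=\tanh(h/N)$. We must show that $\int(t-\tau)e^u\,dy\le0$.

Let $P=n/\tau$ and $k=(|P|^2-1)^{1/2}=1/\sinh(h/N)$. The inversion
\[
y\mapsto y^*=P+\lambda\,(y-P),\qquad \lambda=\lambda(y)=\frac{k^2}{|y-P|^2},
\]
is an involution of $S^d$ with Jacobian $\lambda^d$. On the sphere, $|y-P|^2=k^2-2(t-\tau)/\tau$. Apply this to $y$ and to $y^*$, using $|y-P|^2=k^2/\lambda$ and $|y^*-P|^2=k^2\lambda$. We find that $\lambda>1$ exactly when $t>\tau$, and that
\[
\tau-n\cdot y^*=\lambda\,(t-\tau).
\]
So the inversion exchanges the caps $\{t>\tau\}$ and $\{t<\tau\}$, and
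\[
\int(t-\tau)e^u\,dy=\int_{t>\tau}(t-\tau)\big(e^{u(y)}-\lambda^Ne^{u(y^*)}\big)\,dy .
\]
For $t>\tau$, let $s=|y-y^*|/2\le1$. Since $2s=k(\lambda^{1/2}-\lambda^{-1/2})$, convexity gives
\[
\sinh\big(\tfrac12\log\lambda\big)=s\sinh(h/N)\ge\sinh(sh/N).
\]
Hence $N\log\lambda\ge2sh\ge u(y)-u(y^*)$, and the last integrand is nonpositive.
\end{proof}

\section{Two technical theorems}\label{sec:tech}

Define
\[
g(h)=h-N\tanh(h/N),\qquad h\ge0 .
\]
Then $0\le g'\le1$ and $0\le g(h)\le h$. Moreover, $g(h)/h^3$ is bounded away from zero on every bounded interval $(0,h_0]$. The first theorem, which contains (\ref{eq:key}), will be applied with arbitrary boundary conditions.

\begin{thm}\label{th:upper}
There are $\gamma,M>0$, depending only on $d$, such that for all $J>0$ and all $u$ with $\Lip(u)\le h$,
\[
\Lip(T_Ju)\le\rho(J)\big(h-\gamma e^{-MJ}g(h)\big).
\]
\end{thm}

The second will be applied with plus boundary conditions.

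\begin{thm}\label{th:lower}
There is a $B=B(d,J_*)\ge1$ for which $\hat m(f):=\min\{1,Bm(f)\}$ has the following property. If each of $f_1,\dots,f_k$ is in $\PP$ or is the point mass at $e$, and $J_1,\dots,J_k\in(0,J_*]$, then
\[
\hat m(\K_{J_1}f_1\odot\cdots\odot\K_{J_k}f_k)\ge\tanh\Big(\sum_{i=1}^k\artanh\big(\rho(J_i)\hat m(f_i)\big)\Big).
\]
\end{thm}

We first prove Theorem~\ref{th:upper} for small interaction strengths. A maximum principle will then carry the estimate to all $J$.

\begin{lem}\label{lem:small}
There is an $r_0=r_0(d)>0$ such that if $0<r\le r_0$ and $\Lip(u)\le h$, then
\[
\Lip(T_ru)\le\rho(r)\big(h-\tfrac12g(h)\big).
\]
\end{lem}

\begin{proof}
Take $r_0\le1$ so small that $r\le(N+1)\rho(r)$ for $r\le r_0$. If $h\ge2N+2$, then Lemma~\ref{lem:crude} gives $\Lip(T_ru)\le r\le\rho(r)h/2$, which is enough. So assume $0<h\le2N+2$. All implied constants below depend only on $d$. Subtracting a constant, we may assume $\int u\,dy=0$, and then $|u|\le2h$.

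Fix $x\ne x'$, and put $s=|x-x'|/2$, $n=(x-x')/(2s)$ and $t=n\cdot y$. Let $y\mapsto\bar y$ be the reflection in $n^\perp$, so that $\bar x=x'$. We have to bound
\[
\Omega(r)=\frac{U(rx)-U(rx')}{2s\rho(r)} .
\]
As $r\to0$, this tends to $\Omega(0):=N\,n\cdot\nabla U(0)$. By Lemma~\ref{lem:tanh},
\begin{equation}\label{eq:D0}
D_0:=h-\Omega(0)\ge g(h),\qquad\text{and hence}\qquad h^3=O(D_0).
\end{equation}

Write $u=ht+q$. The Lipschitz condition gives $q(\bar y)\ge q(y)$ when $t>0$. Therefore
\[
D:=-N\int tq\,dy=N\int_{t>0}t\,\big(q(\bar y)-q(y)\big)\,dy\ge0 .
\]
Since $\int t^2\,dy=1/N$, Lemma~\ref{lem:var} yields
\begin{equation}\label{eq:q}
\|q\|_2^2=\|u\|_2^2-\frac{h^2}N+\frac{2hD}N\le hD .
\end{equation}

Let $\E_z$ denote expectation under the density proportional to $e^{z\cdot y}$. Define $R$ by
\begin{equation}\label{eq:expand}
U(z)=\log Z(|z|)+\tfrac12h^2\Var_z(t)+h\,\E_zt+\E_zq+R(z).
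\end{equation}
Taylor's formula for $\tau\mapsto\log\E_ze^{\tau u}$ shows that
\[
R(z)=\tfrac12\Cov_z(q,u+ht)+\tfrac12\int_0^1(1-\tau)^2\chi(z,\tau)\,d\tau ,
\]
where $\chi(z,\tau)$ is the third central moment of $u$ under the density proportional to $e^{z\cdot y+\tau u(y)}$. For $|z|\le1$ and $0\le\tau\le1$, these densities and their first two derivatives in $z$ are $O(1)$. The first two derivatives of $R$ on the unit ball are therefore $O(h\|q\|_2+h^3)$. By (\ref{eq:q}), they are $O(\varepsilon)$, where
\[
\varepsilon=\sqrt{h^3D}+h^3 .
\]

Now compare (\ref{eq:expand}) at $rx$ and $rx'$. The first two terms agree at these points by symmetry, and the third contributes $2s\rho(r)h$ to the difference. For $t>0$ we have $e^{rx\cdot y}-e^{rx\cdot\bar y}=2rst(1+O(r))$. Since $q(\bar y)-q(y)$ has constant sign there, the fourth term contributes
\[
-\frac1{Z(r)}\int_{t>0}\big(q(\bar y)-q(y)\big)\big(e^{rx\cdot y}-e^{rx\cdot\bar y}\big)\,dy=-\frac{2rs}N\,D\,(1+O(r)).
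\]
The last term contributes $2rs\,(n\cdot\nabla R(0)+O(r\varepsilon))$. As $r/\rho(r)=N+O(r^2)$, we obtain
\begin{equation}\label{eq:Omega}
\Omega(r)=h-D+N\,n\cdot\nabla R(0)+O\big(r(D+\varepsilon)\big).
\end{equation}

Letting $r\to0$ gives $D=D_0+O(\varepsilon)\le D_0+D/2+O(h^3)$. With (\ref{eq:D0}), this shows that $D+\varepsilon=O(D_0)$. Thus (\ref{eq:Omega}) becomes
\[
h-\Omega(r)=D_0\,(1+O(r)).
\]
If $r_0(d)$ is small enough, the right side is at least $D_0/2\ge g(h)/2$ for all $r\le r_0$.
\end{proof}

The next proof compares the values of $U$ at two mirror-image points. This is the analytic form of coupling by reflection \cite{LR}, which Andrews and Clutterbuck \cite{AC} used to obtain sharp moduli of continuity for parabolic equations. Here the interaction strength serves as a radial variable, and the difficulty is the radial part of $|\nabla U|^2$ in (\ref{eq:pde}). We control it by also maximizing over an external field $a$.

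\begin{proof}[Proof of Theorem~\ref{th:upper}]
Assume $h>0$. Take $r_0$ from Lemma~\ref{lem:small}, choose $M>0$ with $M^2>M(d/r_0+4)+d/r_0^2$, and set
\[
\gamma=\tfrac12\rho(r_0),\qquad c(r)=\gamma e^{-Mr}.
\]
Since $c\le1/2$, Lemma~\ref{lem:small} covers $J\le r_0$.

Fix $\lambda\in(1,2]$ and let $\sigma(r)=\lambda\rho(\lambda r)$. Then $\rho\le\sigma\le2$, and $\sigma$ increases to $\lambda$. Define
\[
LF=F''+\Big(\frac dr+2\sigma\Big)F'-\frac d{r^2}F .
\]
Rescaling (\ref{eq:ode}) gives $L\sigma=0$, and the choice of $M$ gives $Lc>0$ on $[r_0,\infty)$. For $r\ge r_0$ and $H>0$, put
\[
\varphi(r,H)=\sigma(r)H-c(r)g(H).
\]
With subscripts denoting partial derivatives and $L$ acting in $r$, we have
\begin{equation}\label{eq:phi}
\varphi_r\ge0,\qquad 0\le\varphi_H\le\sigma,\qquad \varphi\ge(\sigma-c)H\ge\gamma H,\qquad L\varphi<0 .
\end{equation}
We claim that the function
\[
G(a,r,x,x')=U(a+rx)-U(a+rx')-\varphi(r,h+|a|)\,|x-x'|
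\]
is nonpositive for all $a\in\R^N$, $r\ge r_0$ and $x,x'\in S^d$. Taking $a=0$ and letting $\lambda\downarrow1$ will then give $\Lip(T_Ju)\le\rho(J)h-c(J)g(h)$ for $J\ge r_0$. This implies the theorem, because $\rho(J)\le1$.

Suppose that $\sup G>0$. We first show that the supremum is attained. Observe that $U(a+rx)=T_ru_a(x)$, where $u_a(y)=u(y)+a\cdot y$ has Lipschitz constant at most $h+|a|$. Lemma~\ref{lem:small} therefore gives $G\le0$ when $r=r_0$. Since $\lambda>1$, there is an $r_1>r_0$ with $\sigma-c\ge1$ on $[r_1,\infty)$. By (\ref{eq:phi}) and the second bound of Lemma~\ref{lem:crude}, $G\le0$ when $r\ge r_1$. By (\ref{eq:phi}) and the first bound of that lemma, $G\le0$ when $r\le r_1$ and $|a|\ge r_1/\gamma$. Hence $G$ attains its supremum at some $(a,r,x,x')$ with $r>r_0$ and $x\ne x'$.

At this point, put $H=h+|a|$, $s=|x-x'|/2$ and $n=(x-x')/(2s)$, so that $n\cdot x=s$ and $n\cdot x'=-s$. Also put
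\[
p=\nabla U(a+rx),\qquad p'=\nabla U(a+rx'),\qquad \xi=p\cdot x,\qquad \xi'=p'\cdot x' .
\]
Below, $\varphi$ and its derivatives are evaluated at $(r,H)$. The derivatives of $G$ along the sphere in $x$ and in $x'$ vanish. This determines the tangential parts of $p$ and $p'$:
\[
p=\xi x+\frac\varphi r\,(n-sx),\qquad p'=\xi'x'+\frac\varphi r\,(n+sx').
\]
Each of the vectors $n-sx$ and $n+sx'$ has squared length $1-s^2$, and has inner product $1-s^2$ with $n$. Consequently,
\begin{equation}\label{eq:tang}
|p|^2-|p'|^2=(\xi-\xi')(\xi+\xi'),\qquad (p-p')\cdot n=s\,(\xi+\xi').
\end{equation}
The derivative of $G$ in $r$ vanishes as well, so
\begin{equation}\label{eq:rad}
\xi-\xi'=2s\varphi_r\ge0 .
\end{equation}
Next, replace $a$ by $a+\epsilon n$ with $\epsilon>0$. This does not increase $G$, and it increases $|a|$ by at most $\epsilon$. Since $\varphi$ is nondecreasing in $H$, letting $\epsilon\downarrow0$ gives
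\[
(p-p')\cdot n\le2s\varphi_H\le2s\sigma .
\]
By (\ref{eq:tang}), $\xi+\xi'\le2\sigma$. Combining this with (\ref{eq:tang}) and (\ref{eq:rad}), we get
\begin{equation}\label{eq:first}
|p|^2-|p'|^2\le4s\,\sigma\varphi_r .
\end{equation}

Finally, keep $a$ and $n$ fixed, and let $\bar z$ be the reflection of $z$ in $n^\perp$. On the half-space $n\cdot z>0$, the function
\[
z\mapsto G\Big(a,|z|,\frac z{|z|},\frac{\bar z}{|z|}\Big)=U(a+z)-U(a+\bar z)-2\varphi(|z|,H)\,\frac{n\cdot z}{|z|}
\]
has a local maximum at $z=rx$. Its Laplacian there is nonpositive. The Laplacian commutes with reflections, and $y\mapsto n\cdot y$ is an eigenfunction of the spherical Laplacian with eigenvalue $-d$. Therefore
\begin{equation}\label{eq:second}
\Delta U(a+rx)-\Delta U(a+rx')\le2s\Big(\varphi_{rr}+\frac dr\,\varphi_r-\frac d{r^2}\,\varphi\Big).
\end{equation}
Add (\ref{eq:first}) and (\ref{eq:second}). The left sides sum to zero by (\ref{eq:pde}). The right sides sum to $2sL\varphi$, which is negative by (\ref{eq:phi}). This contradiction proves the claim.
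\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Write $t=x\cdot e$. We first show that
\begin{equation}\label{eq:L1}
\|f-1\|_1\le2N\,m(f)\qquad\text{for }f\in\PP .
\end{equation}
Since $f$ is nondecreasing in $t$, the function $f-1$ is a nonnegative mixture of the centered indicators of the caps $\{t>\tau\}$. Let $\beta$ be the measure of $\{t>|\tau|\}$. The centered indicator has $L^1$ norm at most $2\beta$, while its integral against $t$ is
\[
\int_{t>|\tau|}t\,dx\ge\beta\int|t|\,dx\ge\frac\beta N .
\]
This proves (\ref{eq:L1}).

Let $F=\K_Jf_0$, where $J\le J_*$ and $f_0$ is in $\PP$ or is the point mass at $e$. The kernel $e^{Jx\cdot y}/Z(J)-1$ has integral zero in $y$ and is bounded in absolute value by $e^{2J}-1$. By (\ref{eq:L1}), or directly for the point mass, and then by (\ref{eq:mK}),
\[
\|F-1\|_\infty\le2N(e^{2J}-1)\,m(f_0)\le B_0\,m(F),\qquad B_0:=2N\sup_{0<J\le J_*}\frac{e^{2J}-1}{\rho(J)} .
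\]
Put $B=(2NB_0)^{1/2}\ge1$. For $f\in\PP$, this bound together with (\ref{eq:pos}) and (\ref{eq:L1}) gives
\begin{equation}\label{eq:add}
m(f\odot F)=\frac{m(f)+m(F)+\int t(f-1)(F-1)\,dx}{1+\int(f-1)(F-1)\,dx}\ge\frac{m(f)+m(F)}{1+B^2m(f)m(F)} .
\end{equation}
We also have $m(f\odot F)\ge\max\{m(f),m(F)\}$, because nondecreasing functions of $t$ are nonnegatively correlated under any law.

Let $a\oplus b=(a+b)/(1+ab)$. This operation maps $[0,1]^2$ to $[0,1]$ and is nondecreasing in each variable. We conclude that
\[
\hat m(f\odot F)\ge\hat m(f)\oplus\hat m(F)\ge\hat m(f)\oplus\big(\rho(J)\hat m(f_0)\big).
\]
Indeed, the first inequality follows from (\ref{eq:add}) if $\hat m(f)$ and $\hat m(F)$ are both less than $1$, and from the bound by the maximum otherwise. The second follows from (\ref{eq:mK}). Since $\tanh a\oplus\tanh b=\tanh(a+b)$, induction on $k$, starting from $f=1$, completes the proof.
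\end{proof}

\section{Proof of Theorem~\ref{th:finite}}\label{sec:finite}

We compare the recursion for marginals with the recursion for capacities, following the scheme of \cite[Theorem 3.2]{PP}. To do so, we restate Theorem~\ref{th:upper} in terms of $\psi$.

\begin{lem}\label{lem:A}
There is an $A=A(d,J_*)$ such that for $0<J\le J_*$ and $\Lip(u)\le h$,
\[
J\le A\rho(J)\qquad\text{and}\qquad\Lip(T_Ju)\le A\rho(J)\,\psi(h/A).
\]
\end{lem}

\begin{proof}
Let $b=\sup_{0<J\le J_*}J/\rho(J)$. Choose $A\ge2b$ so large that $\gamma e^{-MJ_*}g(h)\ge h^3/(2A^2)$ for $h\le2b$. For such $h$, the claim follows from Theorem~\ref{th:upper} and the inequality $A\psi(h/A)\ge h-h^3/(2A^2)$. For $h>2b$, we have $A\psi(h/A)\ge A\psi(2b/A)\ge b$, while $\Lip(T_Ju)\le J\le b\rho(J)$ by Lemma~\ref{lem:crude}.
\end{proof}

Fix $C$ and $\delta$, and let $u_v=\log f^\delta_{C,v}$ for $v\in C^i$. By (\ref{eq:rec}),
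\[
u_v(x)=\text{const}+\sum_{v\to w,\ w\in C^i}T_{J_w}u_w(x)+\sum_{v\to w,\ w\in C}J_w\,\delta(w)\cdot x .
\]
We show by induction toward the root that $\Lip(u_v)\le As_{C,v}$. A child $w\in C$ contributes at most $J_w\le A\rho_w=A\rho_w\kappa_{C,w}$ to the Lipschitz constant. By the induction hypothesis and Lemmas~\ref{lem:A} and~\ref{lem:cap}, a child $w\in C^i$ contributes at most $A\rho_w\psi(s_{C,w})=A\rho_w\kappa_{C,w}$. Summing over the children completes the induction.

A continuous probability density on $S^d$ takes the value $1$ somewhere, and $S^d$ has diameter $2$. Therefore
\begin{equation}\label{eq:sup}
\sup_\delta\|f^\delta_{C,v}-1\|_\infty\le\exp(2As_{C,v})-1 .
\end{equation}
If $s_{C,o}\le1$, the right side at $v=o$ is at most $e^{2A}s_{C,o}\le\sqrt2\,e^{2A}\kappa_C$. If $s_{C,o}>1$, then $\|f^\delta_{C,o}-1\|_1\le2\le2\sqrt2\,\kappa_C$. This proves the last inequality of the theorem. The one before it holds because $m_C=\int(x\cdot e)(f^+_{C,o}-1)\,dx$.

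For the first two inequalities, let $I_{C,v}$ be the magnetization at $v$ of the Ising model on $\Gamma(v)$, with interaction strengths $\artanh\rho_w$ and plus boundary conditions on $C\cap\Gamma(v)$. Set $I_{C,w}=1$ for $w\in C$. The usual Ising recursion (see \cite[Lemma 4.1]{PP}) reads
\[
I_{C,v}=\tanh\Big(\sum_{v\to w}\artanh(\rho_wI_{C,w})\Big).
\]
We have $\artanh s\ge s$ and $\tanh s=\psi(\sinh s)\ge\psi(s)$. So Lemma~\ref{lem:cap}(1) and induction give $I_{C,v}\ge\kappa_{C,v}$. Likewise, (\ref{eq:rec}), Theorem~\ref{th:lower} and induction give $\hat m(f^+_{C,v})\ge I_{C,v}$, both sides being $1$ on $C$. At the root, $\kappa_C\le I_C\le Bm_C$. \qed

\section{Proofs of Theorem~\ref{th:main} and the corollaries}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume (v), and let $\nu$ be a unit flow of finite energy. Given $\alpha\in(0,1]$, there is a $c\in(0,1]$ with $\rho(\alpha J)\ge c\rho(J)$ for all $J\le J_*$. Weakening the edges into a cutset $C$ by the factor $\alpha$ leaves $\theta_v$ unchanged on $C^i$ and multiplies it by at least $c$ on $C$. The restriction of $\nu$ to $C^i\cup C$ then has energy at most $c^{-2}\En(\nu)$. Theorem~\ref{th:finite}, applied to the weakened interactions, gives
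\[
\|f^{\alpha,+}_{C,o}-1\|_\infty\ge m(f^{\alpha,+}_{C,o})\ge\frac{c}{K\sqrt{\En(\nu)}}
\]
for every $C$. This proves (iv), and the case $\alpha=1$ proves (iii).

A subsequential weak limit of the measures $\mu^+_{C_n}$, with $C_n\to\infty$, is a Gibbs state \cite[Theorem 4.17]{Ge}. By the last display, the spin at the root has nonzero mean in this state, so (ii) holds. A rotation of all the spins that moves this mean produces a second Gibbs state, so (i) holds.

Now assume that (v) fails, and let $C_n\to\infty$. By Lemma~\ref{lem:cap}, $s_{C_n,v}\to0$ for every $v$. Hence (\ref{eq:sup}) gives
\begin{equation}\label{eq:unif}
\sup_\delta\|f^\delta_{C_n,v}-1\|_\infty\to0\qquad\text{for every }v .
\end{equation}
In particular, (iii) fails. Fix $k$. For large $n$, the marginal of $\mu^\delta_{C_n}$ on $\{v:|v|\le k\}$ has density proportional to
\[
\exp\Big(\sum_{|v|<k}\ \sum_{v\to w}J_w\,\eta(v)\cdot\eta(w)\Big)\prod_{|v|=k}f^\delta_{C_n,v}(\eta(v)).
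\]
By (\ref{eq:unif}), the product tends to $1$ uniformly in $\eta$ and $\delta$. For each large $n$, the marginal of any Gibbs state on the same set is a mixture of these measures. Its density is therefore proportional to the exponential factor alone. Since $k$ is arbitrary, the Gibbs state is unique and rotation invariant. Thus (i) and (ii) fail.

Finally, the ferromagnetic Ising model has a phase transition exactly when the root has positive magnetization in the plus state, that is, when $\inf_CI_C>0$. By Theorem~\ref{th:finite} and Lemma~\ref{lem:cap}(2), this is equivalent to (v).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:br}]
Since $\psi(s)\le s$, Lemma~\ref{lem:cap}(1) gives $\kappa_C\le\sum_{w\in C}\rho(J)^{|w|}$. If $\br(\Gamma)<1/\rho(J)$, the infimum of these sums is $0$. So (v) fails, and the Gibbs state is unique.

If $\br(\Gamma)>1/\rho(J)$, choose $\lambda$ strictly between these two numbers. By the max-flow min-cut theorem (see \cite{Ly2}), there are a unit flow $\nu$ and a constant $c$ with $\nu(v)\le c\lambda^{-|v|}$ for all $v$. Since $\nu$ sums to $1$ over each generation, $\En(\nu)\le c^2\sum_{k\ge0}(\lambda\rho(J))^{-2k}<\infty$. So (v) holds, and with it (iv).
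\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
By convexity, the flow $\nu(v)=1/|\Gamma_{|v|}|$ minimizes $\sum_{|v|=k}\nu(v)^3$ for all $k$ simultaneously. Generation $k$ contributes $(|\Gamma_k|\rho(J)^k)^{-2}$ to its energy. The two claims now follow from Theorems~\ref{th:finite} and~\ref{th:main}.
\end{proof}

\end{document}
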